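# Ultrametric Violation Distance with Missing Entries: FPT Algorithm and Optimal FPT Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ultrametric Violation Distance problem asks for an ultrametric that disagrees with at most $k$ given distances. Fomin, Golovach, and More recently obtained a polynomial kernel and a single-exponential algorithm for it, even when the new distances must obey lower and upper thresholds. Their results require all pairwise distances to be known.

We study the problem when an arbitrary set of distances is missing. Already with two distance values, it then contains Edge Multicut. We prove that it is nevertheless fixed-parameter tractable (FPT) in $k$, for any number of values. With thresholds, the problem becomes W[1]-hard. For that version we give an FPT $3/2$-approximation and prove that $3/2$ is optimal under the Parameterized Inapproximability Hypothesis. The same algorithm improves the FPT approximation ratio of Edge Steiner Multicut with bounded terminal sets from $2$ to $3/2$, which is optimal unless FPT = W[1].

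## 1 Introduction

A hierarchical clustering of a set $X$ records the height at which any two points first share a cluster. These heights form an *ultrametric*, that is, a metric $d$ satisfying
$$d(x,z)\le \max\{d(x,y),d(y,z)\}\qquad\text{for all }x,y,z\in X.$$
Measured dissimilarities seldom satisfy this inequality, and a central task of numerical taxonomy is to find an ultrametric close to them. In Ultrametric Violation Distance (UVD), introduced by Cohen-Addad, Fan, Lee, and de Mesmay [6], the error is the number of changed measurements.

When every pair has been measured, the parameterized complexity of UVD is well understood. Fomin, Golovach, and More [13] gave a kernel with $O(k^2)$ points and an algorithm running in time $9^k|X|^{O(1)}$, where $k$ is the number of changes. Both results hold for the *constrained* problem (CUVD), in which each distance must end up between two given thresholds. Bandyapadhyay et al. [2] then obtained a linear kernel and extended fixed-parameter tractability to tree metrics.

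These results for ultrametrics rely on the fact that a complete table which is not an ultrametric contains a violated triangle. If some pairs were never measured, the obstructions are cycles with a unique heaviest edge, and such cycles can be arbitrarily long. With only two distance values, the problem is Correlation Clustering on general graphs, which is equivalent to Edge Multicut [8]. Whether this special case is FPT was a prominent question until it was settled by Bousquet, Daligault, and Thomassé [3] and by Marx and Razgon [22]. We ask whether tractability extends from one clustering to a whole hierarchy.

> **Question 1 (Missing entries).** Is UVD fixed-parameter tractable when an arbitrary set of distances is missing?

> **Question 2 (Thresholds).** Is the same true of CUVD? If not, what is the best approximation ratio achievable in FPT time?

### 1.1 Our results

> **Partial CUVD**, parameterized by $k$
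>
> *Input:* A finite set $X$, a set $E\subseteq\binom X2$ of *measured pairs* with values $w\colon E\to\mathbb Q_{>0}$, thresholds $\tau_\ell\colon\binom X2\to\mathbb Q_{\ge0}$ and $\tau_u\colon\binom X2\to\mathbb Q_{>0}\cup\{\infty\}$, and an integer $k$.
>
> *Task:* Decide whether some ultrametric $d$ on $X$ with $\tau_\ell\le d\le\tau_u$ has $d(e)\ne w(e)$ for at most $k$ pairs $e\in E$.

An ultrametric that respects the thresholds is *admissible*. It *changes* the pairs $e\in E$ with $d(e)\neq w(e)$. **Partial UVD** is the case $\tau_\ell\equiv0$, $\tau_u\equiv\infty$. Throughout, $n$ denotes the encoding length of the input, and all algorithms are deterministic.

Our first theorem answers Question 1.

**Theorem 1.** *Partial UVD is solvable in time $2^{\mathrm{poly}(k)}n^{O(1)}$. More generally, Partial CUVD is solvable in time $2^{\mathrm{poly}(k,q)}n^{O(1)}$, where $q$ is the number of distinct positive lower thresholds. This remains true if the measured pairs have positive integer costs and the changed pairs must also meet a given cost budget.*

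In contrast with complete data, a polynomial kernel is unlikely, since Edge Multicut has none unless NP $\subseteq$ coNP/poly [7].

The next two theorems answer Question 2. An *FPT $\alpha$-approximation* runs in time $f(k)n^{O(1)}$ for a computable $f$. It either returns a solution of size at most $\alpha k$ or correctly reports that there is none of size at most $k$.

**Theorem 2.** *Partial CUVD has an FPT $3/2$-approximation with running time $2^{\mathrm{poly}(k)}n^{O(1)}$.*

**Theorem 3.** *Partial CUVD is W[1]-hard. Under the Parameterized Inapproximability Hypothesis (PIH), it has no FPT $(3/2-\varepsilon)$-approximation for any $\varepsilon>0$. Both statements hold even if all measured values equal $1$.*

Thus lower thresholds, which cause no difficulty on complete data, are the source of hardness on incomplete data.

Our approximation algorithm also applies to Edge Steiner Multicut. Here we are given a graph and terminal sets of size at most $p$, and must delete at most $k$ edges so that no terminal set lies within one component. This problem is W[1]-hard [4]. To our knowledge, the best previous FPT ratio was $2$, due to Osipov and Wahlström [24], whose algorithm also handles vertex deletion. For the edge version we determine the optimal ratio without PIH.

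**Theorem 4.** *Edge Steiner Multicut has a $3/2$-approximation with running time $2^{\mathrm{poly}(k,p)}n^{O(1)}$. Unless FPT = W[1], it has no FPT $(3/2-\varepsilon)$-approximation for any $\varepsilon>0$, even for $p=4$.*

### 1.2 Overview of our methods

We translate the fitting problem into a multicut problem in an increasing sequence of graphs, with one graph for each distance value.

**Proof of Theorem 1.** A spanning forest argument shows that, in a yes-instance, measured pairs can force a separation at no more than $2k$ values. For a bounded number of values, we guess the hierarchy on $O(k)$ vertices. What remains can be encoded in a cut problem solved by Kim, Kratsch, Pilipczuk, and Wahlström [17].

**Proof of Theorem 2.** An optimal solution contains a cut that splits the instance into two independent parts. Each part becomes easier when it shrinks. The idea behind the known factor $2$ for Multicut [21] is to give each part its own cut. We find two such cuts that share half of their edges.

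Flow augmentation [16] identifies the relevant cuts with points in a grid of dimension at most $k$. Recursive calls test whether a box of this grid might contain the optimal cut. If many candidate points fail the test, we discard them. Otherwise, two random surviving boxes are favorably ordered in half of the coordinates, and they yield the two cuts.

**Proof of Theorem 3.** We encode values of a constraint satisfaction problem by the positions at which paths are cut. Each path can be tested only once, at the height where its ends merge, and cutting it twice evades the test. We therefore repeat the tests at many heights of a binary hierarchy. Along a random branch of the hierarchy, the gain from inconsistent positions is a martingale and is negligible. If few constraints can be satisfied, an average path must be cut almost $3/2$ times.

### 1.3 Related Work

**Fitting distances by ultrametrics.** For complete data, UVD has constant-factor polynomial-time approximations [6, 5, 1], and Fan [10] recently obtained one for general metrics. For arbitrary pair costs, which include missing entries, an $O(\log n\log\log n)$-approximation is given in [6]. The case $k=0$ of Partial CUVD is the ultrametric sandwich problem of Farach, Kannan, and Warnow [12].

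**Repair on incomplete graphs.** Fan, Gilbert, Raichel, Sonthalia, and Van Buskirk [11] showed that metric repair is FPT when the measured graph has no long induced cycles. This transfers to UVD by rescaling the distances. Other graph classes are studied in [9]. Theorem 1 is unlikely to follow by the same route: metric repair on general graphs contains Length-Bounded Cut [11], which is W[1]-hard [14].

**Graph separation.** Guessing how a solution partitions a small vertex set is standard for Multicut [21, 22]. Our encoding in Section 3 adapts to hierarchies the encodings used for Weighted Multicut [18] and Triple Multicut [24]. Encoding a choice by a cut position on a path is a standard device in hardness proofs; see, for example, [21].

## 2 Preliminaries and basic facts about nested multicuts

We write $[m]=\{1,\dots,m\}$. Graphs may have parallel edges.

An instance $\mathcal I$ of **Nested Multicut** consists of a graph $H$ whose edges have nonnegative *levels*, and a set of *requests* $(T,b)$. Here $T\subseteq V(H)$, $2\le|T|\le p$, and $b>0$ is the level of the request. Let $H_{<b}$ be the spanning subgraph formed by the edges of level less than $b$.

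A request $(T,b)$ is *violated* if $T$ lies within one component of $H_{<b}$. A *solution* is a set of edges after whose deletion no request is violated. Edge Steiner Multicut is the case in which all edges have level $0$.

Given an instance of Partial CUVD, we construct an instance of Nested Multicut with $p=2$. We start with vertex set $X$ and proceed as follows.

- For each $uv\in E$, add a *direct edge* $uv$ of level $w(uv)$. Also add a new vertex $z_{uv}$, a *pendant edge* $z_{uv}u$ of level $0$, and the request $(\{z_{uv},v\},w(uv))$.
- For each pair with $\tau_u(uv)<\infty$, add $2k+1$ parallel edges $uv$ of level $\tau_u(uv)$.
- For each pair with $\tau_\ell(uv)>0$, add the request $(\{u,v\},\tau_\ell(uv))$.

**Lemma 5.**

*(a) If an admissible ultrametric changes the set $F\subseteq E$, then there is a solution consisting of one edge, direct or pendant, for each pair in $F$.*

*(b) From a solution $S$ with $|S|\le2k$, one can compute in polynomial time an admissible ultrametric that changes only pairs whose direct or pendant edge is in $S$.*

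*Proof.* (a) For $e\in F$, delete the direct edge if $d(e)>w(e)$, and the pendant edge otherwise. On every remaining edge between points of $X$, the distance is at most the level. Hence points joined by a remaining path in $H_{<b}$ are at distance less than $b$. So a request could be violated only if it belongs to a pair with $d(e)<w(e)$. In that case $z_e$ is now isolated.

(b) For distinct $u,v\in X$, let $d(u,v)$ be the minimum, over all $u$–$v$ paths in $H-S$, of the largest level on the path. If there is no path, use a fixed number exceeding all finite input values. This is an ultrametric; it is positive because such paths contain no pendant edge.

One copy of each threshold edge survives, so $d\le\tau_u$. The requests give $d\ge\tau_\ell$. If both edges of a measured pair $e$ survive, then the direct edge gives $d(e)\le w(e)$ and the request gives $d(e)\ge w(e)$. ∎

We use two results of Kim, Kratsch, Pilipczuk, and Wahlström. In the first, arcs have capacity $1$ or $\infty$, and cuts consist of arcs of capacity $1$. The digraph $G+A$ is obtained by adding the pairs in $A$ as arcs of capacity $\infty$.

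**Proposition 6** (Flow augmentation [16, Theorem 1.2]). *Given a digraph $G$, vertices $s,t$, and an integer $k$, one can compute in time $2^{O(k^4\log k)}n^{O(1)}$ a family of $2^{O(k^4\log k)}(\log n)^{O(k^3)}$ sets $A\subseteq V(G)^2$ with the following property. Every inclusion-minimal $st$-cut of size at most $k$ in $G$ is a minimum $st$-cut in $G+A$ for some $A$ in the family.*

An instance of Generalized Digraph Pair Cut (GDPC) has a digraph with vertices $s,t$ and a multiset of vertex pairs called *clauses*. It also has pairwise disjoint *bundles*, each with a positive integer cost. A bundle is a set of arcs and clauses with no repeated arc or clause. Arcs and clauses outside all bundles are *crisp*.

An $st$-cut $Z$ *violates* its own arcs, and every clause whose two vertices are both reachable from $s$ after deleting $Z$. It violates a bundle if it violates some member of it. The task is to decide whether some $st$-cut violates nothing crisp and at most $k$ bundles, whose total cost is within a given budget.

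A bundle defines an undirected graph on the vertices other than $s,t$ that it involves, with an edge for each of its arcs and clauses. The bundle is *$2K_2$-free* if this graph has no induced matching with two edges.

**Proposition 7** ([17, Theorem 3.3]). *If every bundle is $2K_2$-free and involves at most $\beta$ vertices, then GDPC is solvable in time $2^{\mathrm{poly}(k,\beta)}n^{O(1)}$.*

Finally, we state PIH [20]. A *2-CSP* $\Phi$ has variables over an alphabet $[N]$ and binary constraints. Its value $\operatorname{val}(\Phi)$ is the largest fraction of constraints satisfied by one assignment, and the parameter is the number of constraints. PIH asserts that, for some $\gamma>0$, no FPT algorithm distinguishes $\operatorname{val}(\Phi)=1$ from $\operatorname{val}(\Phi)\le1-\gamma$.

PIH was derived from the Exponential Time Hypothesis in [15]. In view of the announced refutation of the latter [23], we treat PIH as an independent assumption. It is used only for the inapproximability statement in Theorem 3.

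## 3 FPT algorithm for Partial UVD

Consider the Nested Multicut instance constructed in Section 2. Call a measured pair $e$ *critical* if its ends are connected in $H_{<w(e)}$. The request of a noncritical pair is never violated and can be discarded.

**Lemma 8.** *If some admissible ultrametric changes at most $k$ pairs, then the critical pairs have at most $2k$ distinct values.*

*Proof.* Let $d$ be such an ultrametric and let $F$ be the set of pairs it changes. We identify measured pairs with their direct edges. Let $e_1,\dots,e_r\notin F$ be critical pairs with $w(e_1)<\dots<w(e_r)$. It suffices to show that $r\le|F|$.

Run Kruskal's algorithm on $H-F$, considering each $e_i$ first among the edges of its level. Let $T$ be the resulting forest. The ends of $e_i$ are disconnected in $H_{<w(e_i)}-F$, since otherwise $d(e_i)<w(e_i)$. Hence $T$ contains every $e_i$.

For every $b$, the graphs $T_{<b}$ and $H_{<b}-F$ have the same components. Since $e_i$ is critical, its ends are therefore connected in $T_{<w(e_i)}\cup F$. Consequently, we can delete $e_r,e_{r-1},\dots,e_1$ from $T\cup F$, in this order, without changing its components. So the cycle space of $T\cup F$ has dimension at least $r$. As $T$ is a forest, this dimension is at most $|F|$. ∎

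A *guard set* of a Nested Multicut instance is a vertex set $W$ such that no request disjoint from $W$ is violated in $H-W$.

**Lemma 9.** *Suppose that $p=2$, the requests have $L$ distinct levels, and a guard set $W$ is given. In time $2^{\mathrm{poly}(k,L,|W|)}n^{O(1)}$ one can decide whether there is a solution of size at most $k$, also subject to edge costs and a cost budget.*

*Proof.* Let $b_1<\dots<b_L$ be the request levels and put $H_i=H_{<b_i}$. Discard the edges outside $H_L$.

For a hypothetical solution $S$, we guess the partition $\mathcal P_i$ of $W$ induced by the components of $H_i-S$, for every $i$. Each partition refines the next. The sequence is thus determined by the first index, if any, at which each pair of vertices shares a block. This gives at most $(L+1)^{|W|^2}$ guesses.

A *node* is a pair $(i,B)$ with $B\in\mathcal P_i$. Write $(i,B)\prec(j,C)$ if $i<j$ and $B\subseteq C$. We build a GDPC instance with vertices $s$, $t$, and $v^\alpha$ for each $v\in V(H)$ and each node $\alpha$. The vertex $t$ is isolated.

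- For each node $\alpha=(i,B)$, add crisp arcs $s\to v^\alpha$ for $v\in B$. Add a crisp clause $u^\alpha v^\alpha$ for each request $(\{u,v\},b_i)$.
- For each edge $e=uv$, let $\mathcal N_e$ be the set of nodes $(i,B)$ with $e\in H_i$. Create a bundle with the cost of $e$. It contains the arcs $u^\alpha\to v^\alpha$ and $v^\alpha\to u^\alpha$ for all $\alpha\in\mathcal N_e$. For distinct $\alpha,\alpha'\in\mathcal N_e$, it also contains the arc $u^\alpha\to u^{\alpha'}$ if $\alpha\prec\alpha'$, and the clause $u^\alpha u^{\alpha'}$ if the two nodes are incomparable.

Different bundles use separate copies of arcs and clauses. In the graph of a bundle, the copies of $u$ form a clique and the copies of $v$ form an independent set. So the bundle is $2K_2$-free, and it involves at most $2L|W|$ vertices. Proposition 7 therefore applies, and it remains to check the reduction.

Suppose that $S$ is a solution and the guess is correct. Let $Y$ consist of $s$ and all $v^{(i,B)}$ such that $v$ is in the component of $H_i-S$ containing $B$. Only arcs from bundles of edges in $S$ can leave $Y$. No crisp clause lies within $Y$, because $S$ is a solution. No other clause lies within $Y$ either: if $u^{(i,B)},u^{(j,C)}\in Y$ and $i\le j$, then $B\subseteq C$. Thus deleting the arcs in the bundles of $S$ violates only these bundles.

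Conversely, take a GDPC solution for any guess, and let $S$ be the set of edges whose bundles are violated. Suppose that $H_i-S$ has a $u$–$v$ path for some request $(\{u,v\},b_i)$. The path meets $W$, say in the block $B\in\mathcal P_i$. Then $u^{(i,B)}$ and $v^{(i,B)}$ are both reachable from $s$, which violates a crisp clause. Hence $S$ is a solution. ∎

*Proof of Theorem 1.* Construct the Nested Multicut instance. Give both edges of a measured pair the cost of that pair, and give threshold edges cost $1$. By Lemma 5, the two instances are equivalent.

Discard the requests of noncritical pairs. By Lemma 8, we may reject if more than $2k+q$ request levels remain. Next run the approximation algorithm of Lemma 10 below, whose proof is independent of this section. If it does not reject, the ends of the edges it returns form a guard set of size at most $3k$. Now apply Lemma 9. ∎

## 4 FPT $3/2$-approximation for Partial CUVD

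**Lemma 10.** *In time $2^{\mathrm{poly}(k,p)}n^{O(1)}$, one can either find a solution of size at most $3k/2$ to a Nested Multicut instance or conclude that there is none of size at most $k$.*

Together with Lemma 5, this proves Theorem 2. It also proves the algorithmic part of Theorem 4.

### 4.1 Searching with boxes

A *box* in $[\nu]^\lambda$ is a product $J=J_1\times\dots\times J_\lambda$ of nonempty integer intervals. An ordered pair $(J,J')$ of boxes, possibly equal, is *favorable* if $\min J_j\ge\max J'_j$ for at least $\lambda/2$ indices $j$.

**Lemma 11.** *Let $\nu\ge2$ and $\lambda\geq1$, and suppose that an oracle declares each box in $[\nu]^\lambda$ good or bad. There is an algorithm using $(2\lambda\log\nu)^{O(\lambda)}$ time and queries that either fails or returns a favorable pair of good boxes. It does not fail if some point $y^*$ lies only in good boxes.*

*Proof.* We maintain a set $C$ of candidate points, initially $[\nu]^\lambda$, and work in rounds.

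In each round and for each coordinate $j$, partition $[\nu]$ into at most $8\lambda+1$ intervals. We require that each interval is a singleton or contains the $j$th coordinate of at most $|C|/(4\lambda)$ candidates. To achieve this, for each $i\in[4\lambda]$ take the least $a$ such that at least $i|C|/(4\lambda)$ candidates have $y_j\le a$. Use these values as singletons, and use the gaps they leave as the other intervals.

Query all products of these intervals. If the good ones include a favorable pair, return it. Otherwise, replace $C$ by the set $C'$ of candidates that lie in the good boxes of this round. Fail if $C'$ is empty. The point $y^*$, if it exists, is never removed.

We claim that $|C'|\le|C|/2$ whenever no pair is returned. Suppose not. Choose two points of $C'$ independently and uniformly, and let $J,J'$ be their boxes. The inequality $\min J_j\ge\max J'_j$ can fail in only two ways:

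- $J_j$ lies strictly to the left of $J'_j$. By symmetry, this has probability at most $1/2$.
- $J_j=J'_j$ and this interval is not a singleton. This has probability at most $|C|/(4\lambda|C'|)<1/(2\lambda)$.

The expected number of failing indices is thus less than $(\lambda+1)/2$. Since this number is an integer, it is at most $\lambda/2$ for some outcome. That outcome is a favorable pair of good boxes, a contradiction.

There are therefore at most $\lambda\log_2\nu+1$ rounds. After $r$ rounds, $C$ is a union of cells of the common refinement of the partitions used so far. This refinement has at most $(8\lambda r+1)^\lambda$ cells, so we can store $C$ and do all counting within the stated time. ∎

### 4.2 The recursive algorithm

For $U\subseteq V(H)$, let $\mathcal I[U]$ consist of the graph $H[U]$ and the requests contained in $U$. Let $\operatorname{opt}(U)$ be the minimum size of a solution of $\mathcal I[U]$. A solution of $\mathcal I[U]$ restricts to a solution of $\mathcal I[U']$ for every $U'\subseteq U$. In particular, $\operatorname{opt}$ is monotone.

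If $\mathcal I[U]$ has a violated request, let $b$ be the highest level of such a request and put $G_U=H[U]_{<b}$. For $R\subseteq U$, let $\partial R$ be the set of edges of $G_U$ with exactly one end in $R$.

**Lemma 12.** *Let $U_1,\dots,U_r$ partition $U$, and let $S_i$ be a solution of $\mathcal I[U_i]$. Then $\bigcup_i(S_i\cup\partial U_i)$ is a solution of $\mathcal I[U]$.*

*Proof.* A request violated after the deletion was violated before it, so its level is at most $b$. The component witnessing the violation therefore uses only edges of $G_U$. Hence it lies within one part $U_i$, contradicting the choice of $S_i$. ∎

*Proof of Lemma 10.* Assume first that we have a guard set $W$ with $|W|\le3k+1$. For $\kappa\le k$ we define a procedure $\mathrm{Solve}(U,\kappa)$, and prove two properties by induction on $\kappa$:

1. It either fails or returns a solution of $\mathcal I[U]$ of size at most $3\kappa/2$.
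2. It does not fail if $\operatorname{opt}(U)\le\kappa$.

**Description of the algorithm.** If $\mathcal I[U]$ has no violated request, return $\emptyset$. Otherwise, take a violated request $(T,b)$ of highest level and put $W'=(W\cap U)\cup T$. Try all of the following choices.

- Choose an ordered partition $(W_s,W_t)$ of $W'$. Form a digraph $G$ by replacing each edge of $G_U$ with two opposite arcs of capacity $1$. Add new vertices $s,t$, with arcs of capacity $\infty$ from $s$ to $W_s$ and from $W_t$ to $t$.
- Choose a set $A$ from the family given by Proposition 6 for $(G,s,t,\kappa)$. Let $\lambda$ be the minimum $st$-cut capacity of $G+A$. Continue only if $1\le\lambda\le\kappa$.
- Choose integers $\kappa_1,\kappa_2\ge0$ with $\kappa_1+\kappa_2+\lambda=\kappa$.

Call $R\subseteq U$ *tight* if the arcs of $G+A$ leaving $R\cup\{s\}$ have total capacity $\lambda$. A tight set contains $W_s$, avoids $W_t$, and satisfies $|\partial R|=\lambda$. By submodularity, tight sets are closed under union and intersection.

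Fix a maximum flow consisting of simple paths $P_1,\dots,P_\lambda$. If $R$ is tight, each $P_j$ leaves $R\cup\{s\}$ exactly once, say along its $y_j(R)$th arc. These $\lambda$ arcs correspond bijectively to the edges of $\partial R$. We obtain a vector $y(R)\in[\nu]^\lambda$, where $\nu=|U|+1$. Each path meets $R\cup\{s\}$ in a prefix, so for tight $R,R'$ we have
$$y_j(R\cap R')=\min\{y_j(R),y_j(R')\}.\tag{1}$$

For a box $J$, the condition $y(R)\in J$ forces some vertices into $R$ and some out of it. If any tight set satisfies it, then there is a smallest such set $R^-(J)$ and a largest such set $R^+(J)$. A maximum flow computation finds them.

Declare $J$ *good* if these sets exist and both calls
$$\mathrm{Solve}(R^-(J),\kappa_1)\qquad\text{and}\qquad\mathrm{Solve}(U\setminus R^+(J),\kappa_2)$$
succeed. Run the algorithm of Lemma 11 with this oracle.

Suppose that it returns $(J,J')$. Put $R=R^-(J)$ and $R'=R^+(J')$, and partition $U$ into
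$$R\cap R',\qquad R'\setminus R,\qquad U\setminus R'.$$
For the first part, restrict the solution computed for $R$. The second part avoids $W_s\cup W_t$, and hence $W$, so the empty set is a solution for it. For the third part, use the solution computed for $U\setminus R'$. Combine them by Lemma 12 and return the result. If no choice produces a favorable pair, fail.

**Proof of property 1.** The edges of $G_U$ between the three parts are those of $\partial(R\cap R')\cup\partial R'$. Each of these two sets has $\lambda$ edges. Since $(J,J')$ is favorable, $y_j(R)\ge y_j(R')$ for at least $\lambda/2$ indices $j$. By (1), each such index gives a common edge. The returned solution therefore has size at most
$$\tfrac32\kappa_1+\tfrac32\kappa_2+\tfrac32\lambda=\tfrac32\kappa.$$

**Proof of property 2.** Let $S$ be a solution of $\mathcal I[U]$ with $|S|\le\kappa$. Take a component of $G_U-S$ that meets $T$, and let $W_s$ be its intersection with $W'$. Then $T$ meets both $W_s$ and $W_t$, so $G$ contains an $s$–$t$ path.

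The arcs arising from $S$ form an $st$-cut of $G$. They contain an inclusion-minimal cut $Z$, which is nonempty. A minimal cut is the set of arcs leaving some vertex set, so it contains at most one arc of each edge. Thus $|Z|\le\kappa$, and $Z$ is a minimum cut of $G+A$ for one of our choices of $A$.

Let $R^*\cup\{s\}$ be the set reachable from $s$ in $(G+A)-Z$. The arcs leaving it are exactly those of $Z$. So $R^*$ is tight and $\partial R^*\subseteq S$. Restricting $S$ to the two sides gives
$$\operatorname{opt}(R^*)+\operatorname{opt}(U\setminus R^*)+\lambda\le\kappa.$$

Consider the choice $\kappa_1=\operatorname{opt}(R^*)$. If a box $J$ contains $y(R^*)$, then $R^-(J)\subseteq R^*\subseteq R^+(J)$. By monotonicity and induction, $J$ is good. Hence the algorithm of Lemma 11 does not fail.

**Running time analysis.** Each call makes at most $2^{\mathrm{poly}(k,p)}(\log n)^{O(k^3)}$ recursive calls. Since $\lambda\ge1$, the recursion has depth at most $k$. The total time is $2^{\mathrm{poly}(k,p)}(\log n)^{O(k^4)}n^{O(1)}$. This has the required form, because $(\log n)^c\le2^{c^2+(\log\log n)^2}=O(2^{c^2}n)$.

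**Finding the guard set.** We use iterative compression. Order the vertices as $v_1,v_2,\dots$ and put $V_i=\{v_1,\dots,v_i\}$. Suppose that we have a solution of $\mathcal I[V_{i-1}]$ of size at most $3k/2$. The ends of its edges, together with $v_i$, form a guard set of $\mathcal I[V_i]$ of size at most $3k+1$.

Run $\mathrm{Solve}(V_i,k)$ with this guard set. If it fails, then $\operatorname{opt}(V(H))\ge\operatorname{opt}(V_i)>k$. Otherwise, proceed to $i+1$. ∎

## 5 Matching lower bounds

A 2-CSP is *bipartite* if its variables split into a left and a right class so that every constraint involves one variable from each. Both parts of Theorem 3 follow from one reduction.

**Lemma 13.** *There is a computable function $g$ with the following property. Given a bipartite 2-CSP $\Phi$ with $m/2$ constraints and a rational $\eta\in(0,1)$, one can construct in time $g(m,\eta)|\Phi|^{O(1)}$ an instance of Partial CUVD with $w\equiv1$ and parameter $K\le g(m,\eta)$ such that:*

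*(a) if $\operatorname{val}(\Phi)=1$, then some admissible ultrametric changes exactly $K$ pairs;*

*(b) every admissible ultrametric changes at least $\frac12(3-\operatorname{val}(\Phi)-\eta)K$ pairs.*

### 5.1 The construction

Let $[N]$ be the alphabet, where $N\ge2$. For each constraint on variables $u,v$, create two *arcs* $(u,v)$ and $(v,u)$. There are $m$ arcs. For an arc $e$, let $R_e\subseteq[N]^2$ be its set of allowed pairs, with the value of the tail written first.

Put $M=N^2$. We identify the pair $(a,b)$ with the number $r=(a-1)N+b\in[M]$, and write $\operatorname{fst}(r)=a$ and $\operatorname{snd}(r)=b$.

Let $D$ be the least positive multiple of $2m$ such that, with $\Delta=D^{2/3}$,
$$(2m+1)m(\Delta+4)+4m\le\frac{\eta D}2\qquad\text{and}\qquad3D^4\exp\left(-\frac{\Delta^2}{8D}\right)\le\frac\eta4.\tag{2}$$

**Layers.** Assign to each *layer* $i\in[D]$ an arc $e_i$ and a sign $\sigma_i\in\{+,-\}$, cycling through all $2m$ combinations. Put $B_i=1+(D-i)N$. For $a\in[N]$, let
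$$h_i(a)=\begin{cases}B_i+a&\text{if }\sigma_i=+,\\ B_i+N+1-a&\text{if }\sigma_i=-.\end{cases}$$
Every value of $h_i$ exceeds $B_i\geq 1$ and is at most $B_j$ for each $j<i$.

**Points and measured pairs.** Create a point for each $x\in\{0,1\}^D$, called a *hub*. Let $x^i$ be $x$ with its $i$th bit flipped. For each hub $x$ and layer $i$, create a path $P_{x,i}$ with new internal points,
$$x=P_{x,i}[0],\ P_{x,i}[1],\ \dots,\ P_{x,i}[M]=x^i.$$
Its $r$th edge joins the points numbered $r-1$ and $r$. We write $Q_{x,i}=P_{x^i,i}$ for the path of layer $i$ that ends at $x$.

The measured pairs are the edges of these paths, and all have value $1$. Let $K=D2^D$ be the number of paths. For $\omega\in\{0,1\}^i$, the *ribbon* of $\omega$ consists of all paths $P_{x,i}$ such that $x$ begins with $\omega$.

**Thresholds.** We impose the following bounds. If several apply to one pair, we keep the strongest.

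- **(T1)** $d(P[r],P'[r])\le B_i$ for distinct paths $P,P'$ in the same ribbon of layer $i$, and for $0\le r\le M$.
- **(T2)** The $r$th edge of a path of layer $i$ has length at most $h_i(\operatorname{snd}(r))$ if $r\in R_{e_i}$, and at most $1$ otherwise.
- **(T3)** $d(x,x^i)\ge B_i+1$.
- **(T4)** For $0<r<M$, we require $d(P_{x,i}[r],Q_{x,j}[r])\ge2$ if $e_i=e_j$. We require the same if $e_i$ and $e_j$ have a common tail and $N$ divides $r$. Here $i=j$ is allowed.
- **(T5)** Suppose that $j<i$ and the tail of $e_j$ is the head of $e_i$. For each hub $x$ and each $a\in[N]$, we require
$$d(P_{x,j}[(a-1)N],x^i)\ge h_i(a)\ \text{ if }\sigma_i=+,\qquad d(Q_{x,j}[aN],x^i)\ge h_i(a)\ \text{ if }\sigma_i=-.$$

Since $D$ depends only on $m$ and $\eta$, the construction takes the stated time.

*Proof of Lemma 13(a).* Fix a satisfying assignment. Let $r_i\in R_{e_i}$ be the pair of values that it gives to $e_i$. Split every path of layer $i$ at its $r_i$th edge, and assign the points of each piece to the hub in that piece.

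Give distinct points assigned to the same hub distance $1$. If their hubs first differ in bit $i$, give them distance $h_i(\operatorname{snd}(r_i))$. These values exceed $1$ and decrease with $i$, so we obtain an ultrametric. It changes exactly one edge on each path, and it satisfies (T2) and (T3).

In (T1), the two points belong to hubs that agree in their first $i$ bits. Their distance is therefore at most $B_i$.

In (T4), we have $r<r_i$ if and only if $r<r_j$. Hence the two points belong either to $x$ and $x^j$, or to $x^i$ and $x$. Their distance is at least $2$.

In (T5), put $z=\operatorname{fst}(r_j)=\operatorname{snd}(r_i)$. If the path point belongs to $x^j$, then its distance from $x^i$ exceeds $B_j\ge h_i(a)$. Otherwise it belongs to $x$. This means that $a\le z$ when $\sigma_i=+$, and that $a\ge z$ when $\sigma_i=-$. In both cases, its distance from $x^i$ is $h_i(z)\ge h_i(a)$. ∎

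### 5.2 Soundness

We now prove Lemma 13(b). Fix an admissible ultrametric $d$, and call a path edge *cut* if its length exceeds $1$. We bound the number of cut edges from below.

A position $r$ is *full* in a ribbon if the $r$th edge of every path in the ribbon is cut. Every ribbon has a full position. Otherwise, choose an uncut edge at each position and join these edges using (T1). This gives $d(x,x^i)\le B_i$, contrary to (T3).

Let $\pi(\omega)$ be the full position of the ribbon of $\omega$ if it is unique, and put $\pi(\omega)=\bot$ otherwise. If $\pi(\omega)=r\ne\bot$, then (T2) and the same joining argument give
$$r\in R_{e_i}\quad\text{and}\quad d(x,x^i)\le h_i(\operatorname{snd}(r))\quad\text{for every path }P_{x,i}\text{ of the ribbon}.\tag{3}$$

**Scores.** In layer $i$, a hub $x$ has an *out-end* on $P_{x,i}$ and an *in-end* on $Q_{x,i}$. Their *positions* are
$$\mathrm{out}_i=\pi(x_1\dots x_{i-1}x_i),\qquad\mathrm{in}_i=\pi(x_1\dots x_{i-1}\overline{x_i}),$$
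where we suppress $x$ from the notation.

An end with position $r\ne\bot$ is *clear* if its path has no cut edge strictly between $x$ and the $r$th edge. Thus a clear out-end gives $d(x,P_{x,i}[r'])\le1$ for all $r'<\mathrm{out}_i$. A clear in-end gives $d(x,Q_{x,i}[r'])\le1$ for all $r'\ge\mathrm{in}_i$.

An end has *score* $0$ if its position is $\bot$, score $1$ if it is clear, and score $-1$ otherwise. Let $s_i$ be the sum of the two scores of $x$ in layer $i$, and let $s(x)=\sum_is_i$.

A path with position $\bot$ has at least two cut edges. Any other path has one at its full position, and another for each end that is not clear. In both cases, the number of cut edges is at least $2$ minus half the total score of its two ends. Summing over all paths, we get
$$\#\{\text{cut edges}\}\ge2K-\frac12\sum_xs(x).\tag{4}$$

**Claim 14.** *The following hold at every hub.*

*(i) Suppose that the out-end of layer $i$ and the in-end of layer $j$ are clear. If $e_i=e_j$, then $\mathrm{out}_i\le\mathrm{in}_j$. If $e_i$ and $e_j$ have a common tail, then $\operatorname{fst}(\mathrm{out}_i)\le\operatorname{fst}(\mathrm{in}_j)$.*

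*(ii) Suppose that $j<i$, the tail of $e_j$ is the head of $e_i$, and $r\in\{\mathrm{out}_i,\mathrm{in}_i\}\setminus\{\bot\}$. If $\sigma_i=+$ and the out-end of layer $j$ is clear, then $\operatorname{snd}(r)\ge\operatorname{fst}(\mathrm{out}_j)$. If $\sigma_i=-$ and the in-end of layer $j$ is clear, then $\operatorname{snd}(r)\le\operatorname{fst}(\mathrm{in}_j)$.*

*Proof.* (i) If the first conclusion fails, take $r=\mathrm{in}_j$. If the second fails, take $r=N\operatorname{fst}(\mathrm{in}_j)$. In either case, $\mathrm{in}_j\le r<\mathrm{out}_i$. Then $P_{x,i}[r]$ and $Q_{x,j}[r]$ are both within distance $1$ of $x$, contrary to (T4).

(ii) Take $a=\operatorname{fst}(\mathrm{out}_j)$ or $a=\operatorname{fst}(\mathrm{in}_j)$, respectively. The path point in (T5) is within distance $1$ of $x$. By (T5) and (3), we get $h_i(a)\le d(x,x^i)\le h_i(\operatorname{snd}(r))$. The function $h_i$ is increasing for sign $+$ and decreasing for sign $-$, which gives the claim. ∎

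Call layer $i$ *exact* at $x$ if both ends are clear and $\mathrm{out}_i=\mathrm{in}_i$. A real number $\theta$ *separates* layer $i$ if $\mathrm{out}_i\le\theta$ whenever the out-end is clear, and $\theta\le\mathrm{in}_i$ whenever the in-end is clear. Define
$$Y_i=\operatorname{sgn}(\mathrm{in}_i-\mathrm{out}_i),\qquad Z_i(\theta)=\operatorname{sgn}(\theta-\mathrm{out}_i)+\operatorname{sgn}(\mathrm{in}_i-\theta),$$
where a term involving $\bot$ is $0$. Then
$$s_i\le1+Y_i\qquad\text{if layer $i$ is not exact},\tag{5}$$
$$s_i\le Z_i(\theta)+\mathbf 1[\mathrm{out}_i=\theta]+\mathbf 1[\mathrm{in}_i=\theta]\qquad\text{if $\theta$ separates layer $i$}.\tag{6}$$

Inequality (5) is immediate if a position is $\bot$ or if $\mathrm{out}_i<\mathrm{in}_i$. In the remaining cases, Claim 14(i) and the assumption show that some end is not clear, so $s_i\le0$. Inequality (6) holds for each end separately, since an end strictly on the wrong side of $\theta$ is not clear.

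**Typical hubs.** Choose $x$ uniformly at random. For an arc $e$ and an interval $I$ of layers, put $I_e=\{i\in I:e_i=e\}$. Consider all sums
$$\sum_{i\in I_e}Y_i\qquad\text{and}\qquad\sum_{i\in I_e}Z_i(\theta),$$
where $\theta=\mathrm{out}_t$ or $\theta=N\operatorname{snd}(\mathrm{out}_t)+\frac12$ for a layer $t<\min I$. If $\mathrm{out}_t=\bot$, we take all terms of the corresponding sums to be $0$. There are at most $mD^2(2D+1)\le3D^4$ sums.

The term of layer $i$ depends only on $x_1,\dots,x_i$. Flipping $x_i$ exchanges $\mathrm{out}_i$ with $\mathrm{in}_i$ and leaves $\theta$ unchanged, so it negates the term. Each sum is therefore a sum of at most $D$ martingale differences of absolute value at most $2$.

Call $x$ *typical* if all these sums are at most $\Delta$. By Azuma's inequality, a union bound, and (2), a hub is atypical with probability at most $\eta/4$.

**Claim 15.** *Every typical hub $x$ satisfies $s(x)\le(1+\operatorname{val}(\Phi)+\eta/2)D$.*

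*Proof.* For an arc $e$, let $t_e$ be the first exact layer with arc $e$, or $\infty$ if there is none. If $t_e<\infty$, put $\theta_e=\mathrm{out}_{t_e}$ and $\zeta_e=\operatorname{snd}(\theta_e)$.

By (3), we have $\theta_e\in R_e$. By Claim 14(i), the number $\theta_e$ separates every layer with arc $e$. The same claim shows that $\operatorname{fst}(\theta_e)$ depends only on the tail of $e$.

If $t_e<\infty$, let $t'_e$ be the first layer $j$ such that the tail of $e_j$ is the head of $e$ and one of the following holds:

- the out-end of layer $j$ is clear and $\operatorname{fst}(\mathrm{out}_j)>\zeta_e$;
- the in-end of layer $j$ is clear and $\operatorname{fst}(\mathrm{in}_j)<\zeta_e$.

Put $t'_e=\infty$ if there is no such layer.

Remove all layers $t_e$ and $t'_e$. At most $2m$ layers are removed, and the rest form at most $2m+1$ intervals. Fix one such interval $I$. Each combination of an arc and a sign occurs in it at most $\mu=|I|/(2m)+1$ times. Write $S_e=\sum_{i\in I_e}s_i$. There are three types of arcs.

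1. *$t_e$ comes after $I$.* No layer of $I_e$ is exact. By (5), $S_e\le2\mu+\Delta$.
2. *Both $t_e$ and $t'_e$ come before $I$.* Apply Claim 14(ii) with $j=t'_e$. For at least one of the two signs, no layer of $I_e$ with that sign has a position equal to $\theta_e$. By (6) with $\theta=\theta_e$, we get $S_e\le2\mu+\Delta$.
3. *$t_e$ comes before $I$ and $t'_e$ comes after it.* We call such an arc *live*. Trivially, $S_e\le4\mu$.

Call a variable $v$ *ambiguous* if it is the head of two live arcs $e,e'$ with $\zeta_e<\zeta_{e'}$. Consider a layer of $I$ whose arc has tail $v$. Since $t'_e$ and $t'_{e'}$ come after $I$, a clear out-end in this layer has position at most $N\zeta_e$. A clear in-end has position greater than $N(\zeta_{e'}-1)\ge N\zeta_e$.

Hence $\theta=N\zeta_e+\frac12$ separates the layer, and it equals no position. By (6), every arc $f$ with an ambiguous tail satisfies $S_f\le\Delta$. Altogether, every arc $f$ satisfies
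$$S_f\le\Delta+2\mu\big(1-\mathbf 1[f\text{ has an ambiguous tail}]+\mathbf 1[f\text{ is live}]\big).\tag{7}$$

Let $\Gamma$ be the set of live arcs whose head is not ambiguous. Arcs come in opposite pairs, so equally many have an ambiguous head and an ambiguous tail. Summing (7) therefore gives
$$\sum_{i\in I}s_i\le m\Delta+2\mu(m+|\Gamma|).$$

Consider the arcs $e\in\Gamma$ directed from left to right. Give the tail of each the value $\operatorname{fst}(\theta_e)$, and give its head the value $\zeta_e$. This partial assignment is well defined, and it satisfies all the corresponding constraints. There are thus at most $\operatorname{val}(\Phi)m/2$ such arcs. The other direction is symmetric, so $|\Gamma|\le\operatorname{val}(\Phi)m$. It follows that
$$\sum_{i\in I}s_i\le(1+\operatorname{val}(\Phi))|I|+m(\Delta+4).$$
The removed layers contribute at most $4m$. Summing over the intervals and using (2) proves the claim. ∎

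Every hub has score at most $2D$, and at most an $\eta/4$ fraction of the hubs are atypical. The average score is therefore at most $(1+\operatorname{val}(\Phi)+\eta)D$. Substituting this in (4) proves Lemma 13(b). ∎

### 5.3 Proofs of Theorems 3 and 4

*Proof of Theorem 3.* Satisfiability of bipartite 2-CSPs is W[1]-hard when parameterized by the number of constraints. Indeed, Clique is expressed by one variable for each vertex and each edge of the sought clique, with incidence constraints between them.

An unsatisfiable instance has value at most $1-2/m$. Apply Lemma 13 with $\eta=1/m$. Then $K$ changes suffice if and only if $\Phi$ is satisfiable, which proves W[1]-hardness.

Now assume PIH. The standard constraint–variable game turns a 2-CSP into a bipartite projection game. It preserves value $1$ and turns value at most $1-\gamma$ into value at most $1-\gamma/2$. By Rao's theorem [25], parallel repetition decreases the value of such a game exponentially, at a rate that depends only on $\gamma$. A constant number of repetitions is an FPT reduction.

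Hence, for every fixed $\varepsilon\in(0,1/2]$, no FPT algorithm distinguishes bipartite 2-CSPs of value $1$ from those of value at most $\varepsilon/2$. Apply Lemma 13 with a rational $\eta\le\varepsilon/2$. In the first case, $K$ changes suffice. In the second, more than $(3/2-\varepsilon)K$ are needed. ∎

*Proof of Theorem 4.* The algorithm is given by Lemma 10. For the lower bound we use Lin's theorem [19]: unless FPT = W[1], for no constant $\varepsilon>0$ can an FPT algorithm distinguish graphs with a clique of size $\kappa$ from graphs with no clique of size at least $\varepsilon\kappa$.

Let $G$ be a graph on $[N]$, where $N\ge2$. Create vertices $s$ and $t$. For each $i\in[\kappa]$, add a path $P_i[0],\dots,P_i[N]$ from $s$ to $t$ and a path $Q_i[0],\dots,Q_i[N]$ from $t$ to $s$. All these paths are internally disjoint. The terminal sets are:

- $\{P_i[r],Q_i[r]\}$ for $i\in[\kappa]$ and $0\le r\le N$;
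- $\{P_i[a-1],Q_i[a],P_j[b-1],Q_j[b]\}$ for $i\ne j$ and all $a,b\in[N]$ that are equal or nonadjacent in $G$.

Since $\{s,t\}$ is a terminal set, every solution cuts every path. Suppose that $P_i$ and $Q_i$ are each cut exactly once. The sets of the first kind with index $i$ are then split if and only if both cuts are at the same position $a_i$. In that case, $P_i[a-1]$ and $Q_i[a]$ share a component if and only if $a=a_i$, and this component contains $s$.

A clique of size $\kappa$ thus gives a solution of size $2\kappa$. Conversely, in any solution, the indices $i$ that use only two cuts define distinct and pairwise adjacent vertices $a_i$. If $G$ has no clique of size at least $\varepsilon\kappa$, every solution has more than $(3-\varepsilon)\kappa$ edges. An FPT $(3/2-\varepsilon)$-approximation with $k=2\kappa$ would distinguish the two cases. ∎

## 6 Conclusion and open questions

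Fitting an ultrametric with $k$ disagreements is FPT for every pattern of missing entries. With arbitrary lower thresholds it is W[1]-hard, and under PIH its best FPT approximation ratio is exactly $3/2$. We close with three questions.

- **Faster algorithms.** Can Partial UVD be solved in time $2^{O(k)}n^{O(1)}$, as it can for complete data?
- **A weaker assumption.** Does the inapproximability statement of Theorem 3 follow from FPT $\ne$ W[1], as that of Theorem 4 does?
- **Deleting points.** What is the parameterized complexity of deleting $k$ points so that the remaining measured distances extend to an ultrametric?

## References

1. H.-C. An, M.-J. Kao, C. Lee, M.-T. Lee. Handling LP-based rounding for hierarchical clustering and fitting distances by ultrametrics. FOCS 2025.
2. S. Bandyapadhyay, W. Lochet, D. Lokshtanov, S. Saurabh, C. Sonar, V. Surianarayanan, J. Xue. How to fix a broken metric: A linear kernel, tight bounds, and tree metrics. arXiv:2610.07690, 2026.
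3. N. Bousquet, J. Daligault, S. Thomassé. Multicut is FPT. *SIAM J. Comput.*, 2018.
4. K. Bringmann, D. Hermelin, M. Mnich, E. J. van Leeuwen. Parameterized complexity dichotomy for Steiner Multicut. *J. Comput. Syst. Sci.*, 2016.
5. M. Charikar, R. Gao. Improved approximations for ultrametric violation distance. SODA 2024.
6. V. Cohen-Addad, C. Fan, E. Lee, A. de Mesmay. Fitting metrics and ultrametrics with minimum disagreements. FOCS 2022; *SIAM J. Comput.*, 2025.
7. M. Cygan, S. Kratsch, M. Pilipczuk, M. Pilipczuk, M. Wahlström. Clique cover and graph separation: New incompressibility results. *ACM Trans. Comput. Theory*, 2014.
8. E. D. Demaine, D. Emanuel, A. Fiat, N. Immorlica. Correlation clustering in general weighted graphs. *Theoret. Comput. Sci.*, 2006.
9. A. Etgar, A. C. Gilbert, J. Tucker-Foltz. Structural tractability frontiers for metric repair. arXiv:2607.29649, 2026.
10. C. Fan. Metric repair and testing via metric nearness. arXiv:2612.20704, 2026.
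11. C. Fan, A. C. Gilbert, B. Raichel, R. Sonthalia, G. Van Buskirk. Generalized metric repair on graphs. SWAT 2020.
12. M. Farach, S. Kannan, T. Warnow. A robust model for finding optimal evolutionary trees. *Algorithmica*, 1995.
13. F. V. Fomin, P. A. Golovach, Y. H. More. Ultrametric Violation Distance: Polynomial kernel and FPT algorithm. arXiv:2608.09546, 2026.
14. P. A. Golovach, D. M. Thilikos. Paths of bounded length and their cuts: Parameterized complexity and algorithms. *Discrete Optim.*, 2011.
15. V. Guruswami, B. Lin, X. Ren, Y. Sun, K. Wu. Parameterized Inapproximability Hypothesis under Exponential Time Hypothesis. STOC 2024.
16. E. J. Kim, S. Kratsch, M. Pilipczuk, M. Wahlström. Flow-augmentation I: Directed graphs. arXiv:2111.03450; preliminary version in STOC 2022.
17. E. J. Kim, S. Kratsch, M. Pilipczuk, M. Wahlström. Flow-augmentation III: Complexity dichotomy for Boolean CSPs parameterized by the number of unsatisfied constraints. arXiv:2207.07422; preliminary version in SODA 2023.
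18. E. J. Kim, T. Masařík, M. Pilipczuk, R. Sharma, M. Wahlström. On weighted graph separation problems and flow-augmentation. arXiv:2208.14841.
19. B. Lin. Constant approximating $k$-Clique is W[1]-hard. STOC 2021.
20. D. Lokshtanov, M. S. Ramanujan, S. Saurabh, M. Zehavi. Parameterized complexity and approximability of Directed Odd Cycle Transversal. SODA 2020.
21. D. Marx, I. Razgon. Constant ratio fixed-parameter approximation of the edge multicut problem. *Inform. Process. Lett.*, 2009.
22. D. Marx, I. Razgon. Fixed-parameter tractability of multicut parameterized by the size of the cutset. *SIAM J. Comput.*, 2014.
23. OpenAI. The Exponential Time Hypothesis is false. Preprint, github.com/openai/math, October 2026.
24. G. Osipov, M. Wahlström. Parameterized complexity of Equality MinCSP. ESA 2023; arXiv:2305.11131.
25. A. Rao. Parallel repetition in projection games and a concentration bound. *SIAM J. Comput.*, 2011.
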